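\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
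\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Flat Manifolds, Infra-nilmanifolds and the Anosov Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{2020 Mathematics Subject Classification.} Primary: 55M20, 20H15, Secondary: 17B70, 20G30, 37C25.\\
\textit{Keywords}: Nielsen number, Lefschetz number, Bieberbach groups, infra-nilmanifolds}

\begin{abstract}
We determine the closed flat manifolds on which the Nielsen number of every self-map equals the absolute value of its Lefschetz number. This solves a problem of Dekimpe for flat manifolds. We also solve it for all infra-nilmanifolds that admit an expanding map. The proof combines the affine rigidity of their fundamental groups with the arithmetic of algebraic tori.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An \textit{infra-nilmanifold} is a closed manifold $M=\Gamma\backslash G$, where $G$ is a simply connected nilpotent Lie group, $F$ is a finite group of automorphisms of $G$, and $\Gamma$ is a torsion-free cocompact lattice in $G\rtimes F$ which maps onto $F$. The group $F$ is the \textit{holonomy group} of $M$. For $G=\RR^n$, one obtains exactly the closed flat manifolds. A continuous map $f\colon M\to M$ has a Lefschetz number $L(f)$, which is computed from homology, and a Nielsen number $N(f)$, which bounds from below the number of fixed points of all maps homotopic to $f$. We say that $M$ \textit{satisfies the Anosov relation} if
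\[
N(f)=\lvert L(f)\rvert\qquad\text{for every continuous map } f\colon M\to M.
\]
Anosov \cite{Anosov} proved that all nilmanifolds have this property and observed that the Klein bottle does not. Dekimpe asked for a description of the flat manifolds, or more generally of the infra-nilmanifolds, that satisfy the relation. His question is Problem~7 in Szczepa\'nski's list \cite{Problems}.

Dekimpe, De Rock, Malfait and Penninckx established the relation in the following cases:
\begin{itemize}
\item[(i)] $F$ has odd order \cite{DDMrelation} or, more generally, no subgroup of index two \cite{DDP},
\item[(ii)] $F$ is cyclic and $-1$ is not an eigenvalue of a generator \cite{DDMcyclic},
\item[(iii)] $M$ is a Hantzsche-Wendt manifold, i.e., an orientable flat $n$-manifold with holonomy group $\ZZ_2^{n-1}$ \cite{DDMHW}.
\end{itemize}
In the other direction, an expanding map fulfills $N(f)=\lvert L(f)\rvert$ only if $M$ is orientable \cite{DDMrelation}, and Anosov diffeomorphisms of flat manifolds were examined in \cite{DDMAnosov}. For a single given map, Dekimpe and Dugardein \cite{DD} expressed $N(f)$ through Lefschetz numbers on $M$ and on a cover of degree at most two. To pass from their formula to a statement about $M$, one has to know which maps exist. To our knowledge, no necessary and sufficient condition on $M$ has been given so far. Our main result provides one.

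Let $M$ be flat with translation lattice $\Lambda$, and put $V=\Lambda\otimes\QQ$. If $U$ is a sum of isotypic components of the $\QQ F$-module $V$, then $\Gamma$ acts affinely on $U$ through the equivariant projection $V\to U$. We write $\Gamma_U\subset U\rtimes\GL(U)$ for the resulting crystallographic group. We call $U$ \textit{liftable} if there is a homomorphism $s\colon\Gamma_U\to\Gamma$ such that $\gamma$ and $s(\gamma)$ have the same linear part on $U$ for all $\gamma\in\Gamma_U$. A representation of $F$ is \textit{orientable} if all elements act with determinant $1$.

\begin{theorem}\label{theo:Main}
Let $M$ be an infra-nilmanifold.
\begin{enumerate}
\item If $M$ is flat, then it satisfies the Anosov relation if and only if
\begin{itemize}
\item[(a)] every non-orientable irreducible summand of $V_\RR$ has multiplicity one and is defined over $\QQ$, and
\item[(b)] every liftable sum of isotypic components of $V$ is orientable.
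\end{itemize}
These conditions can be decided by an algorithm.
\item If $M$ admits an expanding map, then it satisfies the Anosov relation if and only if every quasi-retract of $M$ is balanced.
\item The condition in $(2)$ is sufficient for every infra-nilmanifold.
\end{enumerate}
\end{theorem}

Here, a \textit{quasi-retract} of $M$ is an infra-nilmanifold $B$ with maps $B\to M\to B$ whose composition is injective on $\pi_1(B)$. Being \textit{balanced} is an orientability condition on the finest holonomy-invariant real grading of the Lie algebra, see Definition~\ref{def:balanced}.

By a theorem of Der\'e \cite{Dere}, $M$ admits an expanding map if and only if the Lie algebra of $G$ has a positive grading. Thus, part~(2) applies in particular whenever $G$ is $2$-step nilpotent. For infra-nilmanifolds without expanding maps, we prove only sufficiency, and this part of Dekimpe's problem remains open.

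Two consequences of part~(1) are that the flat manifolds satisfying the relation are closed under products, and that the relation is not determined by the integral holonomy representation. The following table illustrates the theorem. Its entries are justified in Section~\ref{sec:examples}.

\medskip
\begin{center}
{\footnotesize
\bgroup\def\arraystretch{1.4}
\begin{tabular}{|l|l|c|}\hline
manifold & holonomy & Anosov relation\\ \hline\hline
flat, non-orientable & arbitrary & no\\ \hline
flat half-turn $3$-manifold & $\langle\diag(1,-1,-1)\rangle$ & no\\ \hline
flat $4$-manifold $M_1$ & $\langle\diag(1,1,-1,-1),\ \diag(1,-1,1,-1)\rangle$ & yes\\ \hline
flat $4$-manifold $M_2$ & the same subgroup of $\GL(4,\ZZ)$ & no\\ \hline\hline
Heisenberg $3$-manifold & acting as $\{\pm\id\}$ on $G/[G,G]$ & no\\ \hline
Heisenberg $3$-manifold & all other cases & yes\\ \hline
\end{tabular}\egroup}
\end{center}
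\medskip

The paper has the following structure. Section~\ref{sec:prelim} recalls the affine description of maps between infra-nilmanifolds and the averaging formulas for $N(f)$ and $L(f)$. They turn the Anosov relation into a question about the signs of finitely many determinants. In Section~\ref{sec:tools}, we use quasi-retracts to reduce to self-coverings, and we study the gradings that self-coverings induce on the Lie algebra. Section~\ref{sec:class} contains the classification. Its main step is the construction of self-maps with prescribed expanding directions from the units of a suitable algebraic torus. The pieces are put together in Section~\ref{sec:proof}.

\bigskip
\textbf{Notation.} We write $\ZZ_n$ for the cyclic group with $n$ elements and $W_\RR=W\otimes\RR$ for a rational vector space $W$. A homomorphism of Lie groups and its differential are denoted by the same letter. The pair $(d,D)$ stands for the affine map $x\mapsto d\cdot D(x)$, and $D$ is its \textit{linear part}. The linear part of $\gamma\in\Gamma$ is $\hol(\gamma)\in F$. A point counts as an infra-nilmanifold.

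% *************************************

\section{Preliminaries and Background}\label{sec:prelim}

Let $M=\Gamma\backslash G$ be an infra-nilmanifold with holonomy group $F$. The lattice $\Lambda=\Gamma\cap G$ defines a rational form $\fg=\QQ\log\Lambda$ of the Lie algebra $\fg_\RR$ of $G$. The set $\log\Lambda$ lies between two additive lattices of $\fg$. After a change of the origin, we may and will assume that
\[
F\subset\Aut(\fg)\qquad\text{and}\qquad\Gamma\subset\exp(\fg)\rtimes F.
\]
The manifold $M$ is orientable if and only if the representation $\fg$ of $F$ is orientable. Every finitely generated torsion-free virtually nilpotent group is the fundamental group of an infra-nilmanifold. We refer to \cite{DekimpeBook} for these facts.

As infra-nilmanifolds are aspherical, a map between them is determined up to homotopy by the induced homomorphism of fundamental groups, and every homomorphism occurs. We use the same letter for both. K.\,B.~Lee \cite{Lee} extended Bieberbach's rigidity theorem to arbitrary homomorphisms:

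\begin{theorem}\label{theo:Lee}
Let $\Gamma\backslash G$ and $\Gamma'\backslash G'$ be infra-nilmanifolds and $f\colon\Gamma\to\Gamma'$ a homomorphism. Then, there are $d\in G'$ and a homomorphism of Lie groups $D\colon G\to G'$ such that
\[
f(\gamma)\circ(d,D)=(d,D)\circ\gamma\qquad\text{for all }\gamma\in\Gamma.
\]
\end{theorem}

Lee states this for $G=G'$. The general case follows by applying his result to the endomorphism $(\gamma,\gamma')\mapsto(1,f(\gamma))$ of $\Gamma\times\Gamma'$. We call $D$ a \textit{linear part} of $f$. Comparing linear parts in the theorem gives
\begin{equation}\label{eq:equivariant}
\hol(f(\gamma))\,D=D\,\hol(\gamma).
\end{equation}

The following averaging formulas are due to Kim, J.\,B.~Lee and K.\,B.~Lee \cite{KLL}, \cite{LL}.

\begin{theorem}\label{theo:average}
If $f\colon M\to M$ has linear part $D$, then
\[
L(f)=\frac1{\lvert F\rvert}\sum_{A\in F}\det(I-AD)\qquad\text{and}\qquad N(f)=\frac1{\lvert F\rvert}\sum_{A\in F}\lvert\det(I-AD)\rvert .
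\]
\end{theorem}

Hence, $N(f)\ne\lvert L(f)\rvert$ if and only if one of the numbers $\det(I-AD)$ is positive and another one is negative.

\begin{rem}\label{rem:commut}
Both invariants are commutative: for maps $u\colon X\to Y$ and $v\colon Y\to X$ of compact connected polyhedra, we have $N(vu)=N(uv)$ and $L(vu)=L(uv)$, see \cite[Chapter~I]{Jiang}.
\end{rem}

\begin{rem}\label{rem:injective}
Suppose that $f\colon\Gamma\to\Gamma$ is injective. For $x$ in the finite index subgroup $\Lambda\cap f^{-1}(\Lambda)$ of $\Lambda$, we have $f(x)=d\,D(x)\,d^{-1}$. The image of this subgroup is a lattice of $G$, so $D$ is an automorphism and $f$ is the conjugation by $(d,D)$. This has two consequences.
\begin{enumerate}
\item $D$ normalizes $F$, by \eqref{eq:equivariant}. Therefore, some power of $D$ commutes with $F$.
\item $\Ad(d)D$ maps $\log\Lambda$ into itself. Therefore, it is defined over $\QQ$ and its eigenvalues are algebraic integers.
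\end{enumerate}
\end{rem}

\begin{rem}\label{rem:expanding}
By Gromov's theorem \cite{Gromov}, $M$ admits an expanding map if and only if it has an affine self-map whose linear part has only eigenvalues of modulus greater than one. In this case, a power of this linear part commutes with $F$. Every flat manifold admits an expanding map \cite{ES}.
\end{rem}

% *************************************

\section{Quasi-retracts and Gradings}\label{sec:tools}

In this section, we introduce the two notions that appear in Theorem~\ref{theo:Main}(2). The first one takes care of maps with singular linear part, and the second one of the remaining maps. For linear algebraic groups, we refer to \cite{Borel} and \cite{PR}. The use of algebraic tori and gradings to construct self-coverings is due to Der\'e \cite{Dere} and Cornulier \cite{Cornulier}. Lemmas~\ref{le:positive} and~\ref{le:realize} are variants of their arguments.

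\begin{definition}
An infra-nilmanifold $B$ with fundamental group $\Gamma_B$ is a \emph{quasi-retract} of $M$ if there are homomorphisms $s\colon\Gamma_B\to\Gamma$ and $r\colon\Gamma\to\Gamma_B$ such that $rs$ is injective.
\end{definition}

In particular, $M$ is a quasi-retract of itself. Replacing $s$ by $s(rs)^{m-1}$ replaces $rs$ by its $m$-th power, and we will use this freedom several times.

\begin{lemma}\label{le:reduction}
For every self-map $f$ of $M$, there are a quasi-retract $B$ of $M$ and an injective endomorphism $f'$ of $\Gamma_B$ such that $N(f)=N(f')$ and $L(f)=L(f')$.
\end{lemma}

\begin{proof}
We use the standard passage to the eventual image. Each group $\Gamma_k=f^k(\Gamma)$ is the fundamental group of an infra-nilmanifold, and $f$ restricts to an endomorphism $f_k$ of $\Gamma_k$. It factors as $\Gamma_k\to\Gamma_{k+1}\hookrightarrow\Gamma_k$, and the composition in the opposite order is $f_{k+1}$. By Remark~\ref{rem:commut}, all $f_k$ have the same Nielsen and Lefschetz numbers.

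Choose $k$ such that $\Gamma_k$ and $\Gamma_{k+1}$ have the same Hirsch length. The kernel of $f_k$ is then finite, hence trivial. Take $\Gamma_B=\Gamma_k$, $f'=f_k$, $r=f^k$, and let $s$ be the inclusion.
\end{proof}

Next, let $\bC$ be the identity component of the algebraic $\QQ$-group of automorphisms of $\fg$ that commute with $F$. Its Lie algebra consists of the $F$-equivariant derivations. Let $\fa$ be the Lie algebra of a maximal $\RR$-split torus of $\bC$, that is, a maximal commuting space of $\RR$-diagonalizable $F$-equivariant derivations of $\fg_\RR$. It defines an $F$-invariant grading
\[
\fg_\RR=\bigoplus_{\chi\in\fa^*}\fg_\chi .
\]
We call $\chi$ a \textit{weight} if $\fg_\chi\neq0$, and we put $\fg_{[\chi]}=\sum_{t>0}\fg_{t\chi}$. Let $\fa_0\subset\fa$ be the space of elements that have trace zero on every rational subspace of $\fg$ invariant under $F$ and $\bC$.

\begin{definition}\label{def:balanced}
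A weight is \emph{rigid} if it vanishes on $\fa_0$. The manifold $M$ is \emph{balanced} if it is orientable and $\fg_{[\chi]}$ is an orientable representation of $F$ for every non-rigid weight~$\chi$.
\end{definition}

Maximal $\RR$-split tori are conjugate under $\bC(\RR)$, so the definition does not depend on the choice of $\fa$.

We fix a composition series of $\fg$ by rational subspaces invariant under $F$ and $\bC$ which refines the lower central series. Its successive quotients are called the \textit{factors} of $\fg$. By the Jordan-H\"older theorem, $\fa_0$ consists of the elements having trace zero on every factor.

\begin{rem}\label{rem:lambda}
Let $X$ be an automorphism of $\fg_\RR$ that commutes with $F$. We define $\lambda(X)$ to be the endomorphism which acts by $\log\lvert z\rvert$ on the generalized eigenspace of $X$ for the eigenvalue $z\in\CC$. It is an $\RR$-diagonalizable $F$-equivariant derivation, so it is conjugate under $\bC(\RR)$ to an element of $\fa$. If $X\in\bC(\RR)$, then $\tr(\lambda(X)|W)=\log\lvert\det(X|W)\rvert$ for every factor~$W$.
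\end{rem}

The next lemma provides a choice of $\fa$ which is adapted to the rational structure.

\begin{lemma}\label{le:torus}
The group $\bC$ has a maximal torus $\bT$, defined over $\QQ$, which contains a maximal $\RR$-split torus of $\bC$ and has the following properties. Let $\fa$ be the Lie algebra of this $\RR$-split torus. Let $\bS$ and $\bT_0$ be the maximal $\QQ$-split and $\QQ$-anisotropic subtori of $\bT$, and let $\fs$ be the real Lie algebra of $\bS$. Then:
\begin{enumerate}
\item $\fa=\fs\oplus\fa_0$. If $\lambda=\lambda_\fs+\lambda_0$ accordingly and the weight $\chi$ occurs in the factor $W$, then
\[
\chi(\lambda_\fs)=\tr(\lambda|W)/\dim W .
\]
\item For every subgroup $\Theta$ of finite index in $\bT_0(\ZZ)$, the set $\lambda(\Theta)$ is a lattice in $\fa_0$.
\end{enumerate}
The same properties hold for every conjugate of $\bT$ under $\bC(\QQ)$.
\end{lemma}

\begin{proof}
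Let $\bH$ be a Levi subgroup of $\bC$ defined over $\QQ$, and fix a prime $p$. Every semisimple group over $\QQ_p$ has an anisotropic maximal torus \cite[Theorem~6.21]{PR}. Moreover, maximal tori of $\bH$ prescribed at finitely many places are, up to conjugacy over the completions, given by one maximal $\QQ$-torus \cite[\S7.1, Corollary~3]{PR}. Thus, $\bH$ has a maximal $\QQ$-torus $\bT$ which contains a maximal $\RR$-split torus and meets $[\bH,\bH]$ in a torus that is anisotropic over $\QQ_p$. The second property implies that $\bS$ is central in $\bH$.

The unipotent radical of $\bC$ acts trivially on each factor $W$. Hence, the weight spaces of $\bS$ in $W$ are rational and invariant under $F$ and $\bC$, and so $\bS$ acts on $W$ by scalars. In particular, $\fs\cap\fa_0=0$. On the other hand, $\bT_0$ has no non-trivial rational characters, so it acts on $W$ with determinant one. Since $\fa$ is the sum of $\fs$ and the Lie algebra of the maximal $\RR$-split subtorus of $\bT_0$, the latter Lie algebra equals $\fa_0$. This proves (1).

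The map $\lambda\colon\bT_0(\RR)\to\fa_0$ is a continuous surjective homomorphism with compact kernel. By the Dirichlet unit theorem for anisotropic tori \cite[Theorem~4.11]{PR}, the discrete group $\bT_0(\ZZ)$ is cocompact in $\bT_0(\RR)$. This proves (2). The last assertion holds because conjugation by a rational element preserves arithmetic subgroups up to commensurability.
\end{proof}

From now on, $\fa$ is always chosen as in this lemma. We consider the open cone
\[
\fs^+=\{\lambda\in\fs\mid\chi(\lambda)>0\text{ for all weights }\chi\}.
\]

\begin{lemma}\label{le:positive}
If $M$ admits an expanding map, then the cone $\fs^+$ is non-empty for $M$ and for every quasi-retract of $M$.
\end{lemma}

\begin{proof}
Suppose that an automorphism of $\fg_\RR$ commutes with $F$ and has only eigenvalues of modulus greater than one. By Remark~\ref{rem:lambda}, there is an element $\lambda\in\fa$ with only positive eigenvalues, and $\lambda_\fs\in\fs^+$ by Lemma~\ref{le:torus}(1). In view of Remark~\ref{rem:expanding}, this proves the claim for $M$. As $\fs^+$ is an open cone, $\bS$ has a cocharacter $\mu$ with only positive weights on $\fg$. The matrix $\mu(t)$ is a polynomial in $t$ that vanishes at $t=0$.

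Now, let $B$ be a quasi-retract, and let $R$ and $S$ be linear parts of $r$ and $s$. The maps $X_t=R\,\mu(t)\,S$ are endomorphisms of the real Lie algebra of $B$. Since $\mu(t)$ commutes with $F$, equation \eqref{eq:equivariant} yields
\[
X_t\,\hol(\gamma)=\hol(rs(\gamma))\,X_t\qquad\text{for all }\gamma\in\Gamma_B .
\]
By Remark~\ref{rem:injective}, $X_1$ is invertible. So, $X_1^{-1}X_t$ commutes with the holonomy group of $B$. It is invertible for all but finitely many $t$ and tends to zero for $t\to0$. For small $t>0$, its inverse has only eigenvalues of modulus greater than one, and the first paragraph applies to $B$.
\end{proof}

\begin{lemma}\label{le:realize}
Fix a basis of $\fg$. There is an integer $q\ge1$ such that every $D\in\bC(\QQ)$ whose matrix is integral and congruent to $I$ modulo $q$ is the linear part of a self-map of $M$.
\end{lemma}

\begin{proof}
Let $(x_1,A_1),\ldots,(x_k,A_k)$ generate $\Gamma$. Conjugation by $(1,D)$ sends $(x_i,A_i)$ to $(D(x_i),A_i)$, which belongs to $\Gamma$ if $D(x_i)x_i^{-1}\in\Lambda$. By the Baker-Campbell-Hausdorff formula, $\log(D(x_i)x_i^{-1})$ is a polynomial in the entries of $D-I$ with rational coefficients and without constant term. Since $\log\Lambda$ contains an additive lattice of $\fg$, any sufficiently divisible $q$ has the required property.
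\end{proof}

% *************************************

\section{Classification of the Manifolds}\label{sec:class}

By Theorem~\ref{theo:average}, we have to control the signs of the numbers $\det(I-AD)$. We do this in three steps.

\medskip
\noindent{\bf Plan of the Classification}
\begin{enumerate}
\item Show that a self-covering cannot contract a rigid weight space. On a balanced manifold, this forces all signs to agree.
\item Given a quasi-retract that is not balanced, construct a self-covering of it which factors through $M$ and produces both signs.
\item For flat manifolds, reduce the resulting criterion to a finite list of conditions.
\end{enumerate}

\subsection{Balanced manifolds}

The elementary sign computation in the next proof is the one underlying \cite{DDMrelation} and \cite{DD}. The additional ingredient is the description of the contracting subspace by non-rigid weights.

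\begin{prop}\label{prop:sufficient}
If $M$ is balanced and $f\colon\Gamma\to\Gamma$ is injective, then $N(f)=\lvert L(f)\rvert$.
\end{prop}

\begin{proof}
Let $D$ be a linear part of $f$. By Remark~\ref{rem:injective}(1), we have $D^m\in\bC(\RR)$ for some $m\ge1$. Write $\fg_\RR=E\oplus E'$, where $E$ and $E'$ are the $D$-invariant subspaces belonging to the eigenvalues of modulus less than one and at least one, respectively. Both are $F$-invariant because $D^m$ commutes with $F$.

We claim that $E$ is orientable. Let $\lambda\in\fa$ be conjugate to $\lambda(D^m)$ under $\bC(\RR)$. Then,
\begin{equation}\label{eq:E}
E\simeq\bigoplus_{\chi(\lambda)<0}\fg_\chi
\end{equation}
as representations of $F$. Inner automorphisms act trivially on every factor $W$, since our series refines the lower central series. Remark~\ref{rem:injective}(2), applied to $f^m$, therefore shows that $\det(D^m|W)$ is a non-zero integer. If $\chi$ is rigid and occurs in $W$, then Lemma~\ref{le:torus}(1) gives
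\[
\chi(\lambda)=\chi(\lambda_\fs)=\frac{\log\lvert\det(D^m|W)\rvert}{\dim W}\ge0 .
\]
So, the right hand side of \eqref{eq:E} is a direct sum of spaces $\fg_{[\chi]}$ with $\chi$ non-rigid, and the claim follows. As $M$ is orientable, $E'$ is orientable as well.

Now, let $A\in F$ with $\det(I-AD)\neq0$. Since $D$ normalizes $F$, we have $(AD)^m\in F D^m$, and hence $(AD)^{m\lvert F\rvert}=D^{m\lvert F\rvert}$. Thus, the eigenvalues of $AD$ have modulus less than one on $E$ and at least one on $E'$. In particular, $\det(I-AD|E)>0$. A real eigenvalue $z$ on $E'$ satisfies $z>1$ or $z\le-1$, so $1-z$ and $-z$ have the same sign. Non-real eigenvalues occur in conjugate pairs and do not affect signs. Consequently, $\det(I-AD)$ has the same sign as
\[
\det(-AD|E')=\det(A|E')\det(-D|E')=\det(-D|E').
\]
This number is independent of $A$, and Theorem~\ref{theo:average} completes the proof.
\end{proof}

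\subsection{Construction of maps violating the relation}

In the next three statements, we assume that $\fs^+\neq\emptyset$. For an element $\lambda\in\fa$ on which no weight vanishes, we put
\[
E_+(\lambda)=\bigoplus_{\chi(\lambda)>0}\fg_\chi\qquad\text{and}\qquad E_-(\lambda)=\bigoplus_{\chi(\lambda)<0}\fg_\chi .
\]

\begin{lemma}\label{le:cone}
If $M$ is not balanced, then there is a non-empty open cone $\mathcal K\subset\fs^++\fa_0$ such that, for all $\lambda\in\mathcal K$, no weight vanishes on $\lambda$ and $E_+(\lambda)$ is non-orientable.
\end{lemma}

\begin{proof}
The kernels of the weights cut the open cone $\fs^++\fa_0$ into open chambers, and $E_+(\lambda)$ is constant on each of them. If $M$ is non-orientable, we take the chamber containing $\fs^+$, where $E_+(\lambda)=\fg_\RR$.

Otherwise, $\fg_{[\chi]}$ is non-orientable for some non-rigid weight $\chi$. As $\chi$ does not vanish on $\fa_0$, its kernel meets $\fs^++\fa_0$. Choose a point of this intersection at which only the weights proportional to $\chi$ vanish. These weights are positive multiples of $\chi$ because all weights are positive on $\fs^+$. So, the spaces $E_+$ of the two chambers adjacent to this point differ exactly by the summand $\fg_{[\chi]}$, and one of them is non-orientable.
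\end{proof}

To make our maps factor through a larger manifold, we will compose them with a map that is given in advance. The following lemma puts the torus in general position with respect to it. For a set $\Sigma$ of weights of $\bT$ on $\fg\otimes\CC$ and an endomorphism $Y$, let $m_\Sigma(Y)$ be the determinant of the diagonal block of $Y$ belonging to the sum of the weight spaces in $\Sigma$.

\begin{lemma}\label{le:generic}
Given $Y\in\bC(\RR)$, the torus $\bT$ in Lemma~\ref{le:torus} can be chosen such that $m_\Sigma(Y)\neq0$ for all $\Sigma$.
\end{lemma}

\begin{proof}
Start with any $\bT$ as in Lemma~\ref{le:torus}. The elements $x\in\bC$ such that $m_\Sigma(x^{-1}Yx)\ne0$ for all $\Sigma$ form a Zariski open set. To see that it is non-empty, choose $x\in\bC(\CC)$ such that $x^{-1}Yx$ lies in a Borel subgroup containing $\bT$. This subgroup is triangular in a suitable basis of eigenvectors of $\bT$, and all principal minors of an invertible triangular matrix are non-zero. Since $\bC(\QQ)$ is Zariski dense in $\bC$ \cite[Corollary~18.3]{Borel}, the open set contains a rational point $x$. Replace $\bT$ by $x\bT x^{-1}$.
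\end{proof}

\begin{prop}\label{prop:construction}
Suppose that $M$ is not balanced, and let $g$ be a self-map of $M$ with linear part $Y\in\bC(\RR)$. Then, there is a self-map $h$ of $M$ such that $N(hg)\neq\lvert L(hg)\rvert$.
\end{prop}

\begin{proof}
Choose $\bT$ as in Lemma~\ref{le:generic} and $\mathcal K$ as in Lemma~\ref{le:cone}. Fix a basis of $\fg$ consisting of eigenvectors of $\bS$, and let $q$ be the integer from Lemma~\ref{le:realize}. Let $\Theta\subset\bT_0(\ZZ)$ be the subgroup of matrices congruent to $I$ modulo $q$. For a cocharacter $\mu$ of $\bS$ and $\theta\in\Theta$, we consider
\[
X=\mu(q+1)\cdot\theta\in\bT(\QQ),\qquad\lambda(X)=\log(q+1)\,d\mu+\lambda(\theta).
\]
By Lemma~\ref{le:torus}, these elements $\lambda(X)$ form a lattice in $\fa=\fs\oplus\fa_0$. Hence, we can choose $\mu$ and $\theta$ such that $\lambda(X)$ lies in the open cone $\mathcal K$. Then, $d\mu\in\fs^+$, so $\mu(q+1)$ is a diagonal matrix whose diagonal entries are positive powers of $q+1$. Thus, $X$ is integral and congruent to $I$ modulo $q$. By Lemma~\ref{le:realize}, every power $X^n$ with $n\ge1$ is the linear part of a self-map $h_n$ of $M$.

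Put $E_\pm=E_\pm(\lambda(X))$, $k=\dim E_+$ and $\delta=\det(X|E_+)$. The map $X$ is semisimple. Its eigenvalues have modulus greater than one on $E_+$ and less than one on $E_-$. So, it acts by $\delta$ on the line $\bigwedge^kE_+$, and by eigenvalues of strictly smaller modulus on all other summands of
\[
\textstyle\bigwedge^{*}\fg_\RR=\bigoplus_{i,j}\bigwedge^iE_+\otimes\bigwedge^jE_- .
\]
Therefore, $\delta^{-n}\bigwedge^*X^n$ converges to the projection onto this line. The complexifications of $E_+$ and $E_-$ are complementary sums of weight spaces of $\bT$. Let $\Sigma$ be the set of weights belonging to $E_+$. Every $A\in F$ preserves $E_+$ and $E_-$, so we obtain
\begin{align*}
\delta^{-n}\det(I-AX^nY)&=\delta^{-n}\sum_j(-1)^j\tr\big({\textstyle\bigwedge^j}(AX^nY)\big)\\
&\longrightarrow\ (-1)^k\det(A|E_+)\,m_\Sigma(Y)\qquad\text{for }n\to\infty .
\end{align*}
Here, $m_\Sigma(Y)\neq0$, and $\det(A|E_+)$ takes both values $\pm1$ because $E_+$ is non-orientable. For large $n$, the numbers $\det(I-AX^nY)$ thus take both signs. As $X^nY$ is a linear part of $h_ng$, the claim follows from Theorem~\ref{theo:average}.
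\end{proof}

\begin{cor}\label{cor:necessary}
If $M$ admits an expanding map and satisfies the Anosov relation, then every quasi-retract of $M$ is balanced.
\end{cor}

\begin{proof}
Assume that a quasi-retract $B$, given by $r$ and $s$, is not balanced. Its cone $\fs^+$ is non-empty by Lemma~\ref{le:positive}. After passing to a power of $rs$, we may assume by Remark~\ref{rem:injective}(1) that a linear part of $rs$ lies in the group $\bC(\RR)$ of $B$. Proposition~\ref{prop:construction} yields a self-map $h$ of $B$ with $N(hrs)\ne\lvert L(hrs)\rvert$. By Remark~\ref{rem:commut}, the self-map $shr$ of $M$ has the same Nielsen and Lefschetz numbers, a contradiction.
\end{proof}

\subsection{The flat case}

In this subsection, $M$ is flat, so $\fg=V$ is abelian. Note that an irreducible summand of $V_\RR$ has multiplicity one and is defined over $\QQ$ if and only if it equals $U_\RR$ for an isotypic component $U$ of $V$.

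\begin{lemma}\label{le:flatbalanced}
A flat manifold is balanced if and only if it is orientable and fulfills condition \textup{(a)} of Theorem~\ref{theo:Main}.
\end{lemma}

\begin{proof}
The group $\bC$ is the unit group of $\End_F(V)$. Decompose $V_\RR=E_1\oplus\ldots\oplus E_l$ into irreducible representations. We can take for $\fa$ the space of maps that act on each $E_i$ by a real scalar $\chi_i$. The weights $\chi_1,\ldots,\chi_l$ are linearly independent, so $\fg_{[\chi_i]}=E_i$. The rational subspaces invariant under $F$ and $\bC$ are the sums of isotypic components. Hence, $\fa_0$ is defined by the equations
\[
\sum_{E_i\subset U_\RR}\dim(E_i)\,\chi_i=0,\qquad U\text{ an isotypic component of }V.
\]
Thus, $\chi_i$ is rigid if and only if $E_i=U_\RR$ for one of these components.
\end{proof}

\begin{lemma}\label{le:liftable}
If $U$ is liftable, then $\Gamma_U$ is torsion-free and $\Gamma_U\backslash U_\RR$ is a quasi-retract of $M$.
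\end{lemma}

\begin{proof}
Let $r\colon\Gamma\to\Gamma_U$ be the projection and $s\colon\Gamma_U\to\Gamma$ a homomorphism as in the definition of liftability. The translation part $\tau\colon\Gamma_U\to U$ is a $1$-cocycle. As $\Gamma_U$ is finitely generated, $n\tau$ takes values in $\Lambda\cap U$ for all sufficiently divisible $n$. Since $s(\gamma)$ and $\gamma$ have the same linear part on $U$, the formula
\[
s_n(\gamma)=(n\tau(\gamma),I)\circ s(\gamma)
\]
defines a homomorphism $\Gamma_U\to\Gamma$. Both $rs$ and $rs_n$ preserve linear parts. On the translation lattice of $\Gamma_U$, we have $rs_n=rs+n\cdot\id$, which is injective for large $n$. So, $rs_n$ is injective. In particular, $\Gamma_U$ embeds into $\Gamma$ and is torsion-free.
\end{proof}

\begin{lemma}\label{le:flatretract}
Suppose that $M$ fulfills condition \textup{(a)}, and let $B$ be a quasi-retract of $M$. Then, $B$ is flat and fulfills \textup{(a)}. If $B$ is non-orientable, then $V$ has a non-orientable liftable sum of isotypic components.
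\end{lemma}

\begin{proof}
The group $\Gamma_B$ embeds into $\Gamma$, so $B$ is flat. Denote its holonomy group by $F_B$ and its rational holonomy representation by $V_B$. After passing to a power of $rs$, we may assume by Remark~\ref{rem:injective}(1) that
\begin{equation}\label{eq:rs}
\hol(rs(\gamma))=\hol(\gamma)\qquad\text{for all }\gamma\in\Gamma_B .
\end{equation}
Let $(d,R)$ be an affine map inducing $r$. The map $R$ is rational because it agrees with $r$ on a subgroup of finite index in $\Lambda$. It is surjective because $rs$ has an invertible linear part. By \eqref{eq:equivariant} and \eqref{eq:rs}, $r$ induces a surjection $F\to F_B$, and $R\colon V\to V_B$ is equivariant. So, $V_B$ is a quotient of the $\QQ F$-module $V$, and (a) passes from $M$ to $B$.

Let $U$ be the sum of those isotypic components of $V$ on which $R$ is non-zero. Then, $U$ and $V_B$ have the same irreducible constituents, so $F$ acts on them with the same kernel. By (a), each non-orientable real constituent occurs exactly once in both. Thus, $U$ is orientable if and only if $B$ is.

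The surjective affine map $(d,R)$ factors through the projection to $U_\RR$. Hence, $r$ factors through a homomorphism $\bar r\colon\Gamma_U\to\Gamma_B$. For $\gamma\in\Gamma_U$, equation \eqref{eq:rs} shows that $s\bar r(\gamma)$ and $\gamma$ induce the same linear map on $V_B$, and therefore also on $U$. So, $U$ is liftable.
\end{proof}

\begin{rem}\label{rem:algorithm}
Conditions (a) and (b) can be checked from generators of $\Gamma\subset V\rtimes F$. The first one depends only on the character of $V$. For the second one, there are finitely many subspaces $U$. For each of them, we choose a finite presentation of $\Gamma_U$ and list the homomorphisms $\Gamma_U\to F$ that induce the given linear action on $U$. Lifting such a homomorphism to $\Gamma$ means choosing one vector of $\Lambda$ for each generator, and the relations impose a finite system of linear equations over $\ZZ$ on these vectors. Its solvability is decidable.
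\end{rem}

\subsection{Consequences and examples}\label{sec:examples}

We now apply Theorem~\ref{theo:Main}. Nothing in this subsection is used in its proof. Since $U=V$ is liftable, condition (b) includes the orientability of $M$. The half-turn manifold violates (a) because the sign character occurs twice. This gives the first two rows of the table in the introduction.

\begin{cor}\label{cor:product}
A product of two flat manifolds satisfies the Anosov relation if and only if both factors do.
\end{cor}

\begin{proof}
The factors are retracts of the product, so they inherit the relation by Remark~\ref{rem:commut}. Conversely, the non-trivial isotypic components of the product are those of the two factors, so (a) is inherited by the product. A sum of isotypic components has the form $U=U_1\oplus U_2$, where $U_i$ is such a sum for the $i$-th factor, and $\Gamma_U=\Gamma_{U_1}\times\Gamma_{U_2}$. If $U$ is liftable, then so are $U_1$ and $U_2$, by restriction and projection. Hence, they are orientable, and so is $U$.
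\end{proof}

\begin{cor}
A flat manifold that admits an Anosov diffeomorphism satisfies the Anosov relation if and only if all irreducible summands of $V_\RR$ are orientable.
\end{cor}

\begin{proof}
By Porteous' theorem \cite{Porteous}, no isotypic component of $V$ is irreducible over $\RR$. So, (a) says that all irreducible summands of $V_\RR$ are orientable, and this implies (b).
\end{proof}

\begin{example}\label{ex:HW}
Let $M$ be a Hantzsche-Wendt manifold of dimension $n\geq3$. Then, $F$ consists of all diagonal matrices with entries $\pm1$ and determinant one, and $V$ is a sum of $n$ distinct rational characters. So, (a) holds. If $0\ne U\neq V$, some element of $F$ acts on $U$ as $-\id$. Therefore, $\Gamma_U$ has torsion, and $U$ is not liftable by Lemma~\ref{le:liftable}. This recovers the theorem of \cite{DDMHW}.
\end{example}

\begin{example}
Let $A=\diag(1,1,-1,-1)$ and $A'=\diag(1,-1,1,-1)$. We define flat $4$-manifolds $M_i=\Gamma_i\backslash\RR^4$ with translation lattice $\ZZ^4$ by
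\begin{align*}
\Gamma_1&=\big\langle\ZZ^4,\ \big((0,\tfrac12,\tfrac12,0),A\big),\ \big((0,0,\tfrac12,\tfrac12),A'\big)\big\rangle,\\
\Gamma_2&=\big\langle\ZZ^4,\ \big((0,\tfrac12,0,0),A\big),\ \big((\tfrac12,0,0,0),A'\big)\big\rangle .
\end{align*}
They have the same integral holonomy representation, which is orientable and fulfills (a). The manifold $M_1$ is the product of a circle and the Hantzsche-Wendt $3$-manifold, so it satisfies the Anosov relation by Corollary~\ref{cor:product}. For $M_2$, the first two coordinates define a quasi-retract which is a Klein bottle. Explicitly, $D=\diag(3,2,0,0)$ induces a self-map $f$ of $M_2$. The four determinants in Theorem~\ref{theo:average} are $2,2,-6,-6$, so $L(f)=-2$ and $N(f)=4$.
\end{example}

\begin{example}
Let $G$ be the three-dimensional Heisenberg group. Then, $M$ is orientable and $F$ acts faithfully on $W=\fg/[\fg,\fg]$. If $F$ is trivial, $M$ is clearly balanced. If $F\not\subset\{\pm\id_W\}$, all factors of $\fg$ are irreducible over $\RR$. So, $\fa_0=0$ and $M$ is balanced. If $F=\{\pm\id_W\}$, the weights are $\chi_1$, $\chi_2$ and $\chi_1+\chi_2$, and $\fa_0=\ker(\chi_1+\chi_2)$. The line $\fg_{[\chi_1]}$ is non-orientable, so $M$ is not balanced.

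The Lie algebra of a quasi-retract is a retract of $\fg_\RR$. It cannot have dimension two, since $\fg\to W$ does not split. So, a quasi-retract is a point, a circle, or a Heisenberg manifold with the same holonomy action as $M$. We conclude that the Anosov relation fails exactly if $F=\{\pm\id_W\}$.
\end{example}

% *************************************

\section{Proof of the Main Theorem}\label{sec:proof}

It remains to combine the results of Sections~\ref{sec:tools} and~\ref{sec:class}.

\begin{proof}[Proof of Theorem~\ref{theo:Main}]
Suppose that every quasi-retract of $M$ is balanced, and let $f$ be a self-map of $M$. By Lemma~\ref{le:reduction}, the numbers $N(f)$ and $L(f)$ are those of an injective endomorphism of a quasi-retract. Proposition~\ref{prop:sufficient} gives $N(f)=\lvert L(f)\rvert$. This proves (3), and together with Corollary~\ref{cor:necessary}, it proves (2).

Now, let $M$ be flat. It admits an expanding map, so (2) applies. If $M$ satisfies the Anosov relation, then $M$ itself is balanced, and (a) holds by Lemma~\ref{le:flatbalanced}. By Lemma~\ref{le:liftable}, a liftable $U$ is the holonomy representation of a quasi-retract. This quasi-retract is balanced, hence orientable, and (b) follows. Conversely, assume (a) and (b). By Lemma~\ref{le:flatretract}, every quasi-retract of $M$ is flat, orientable and fulfills (a). So, it is balanced by Lemma~\ref{le:flatbalanced}, and $M$ satisfies the Anosov relation. The algorithm is described in Remark~\ref{rem:algorithm}.
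\end{proof}

\end{document}
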